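# Counting intervals in generalized Tamari lattices with a prescribed canopy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fang and Préville-Ratelle counted the intervals of the generalized Tamari lattices $\mathrm{Tam}(v)$, summed over all canopies $v$ of a given length. We refine their enumeration by keeping track of the canopy. For every coprime pair $(a,b)$, we give an explicit positive formula for the number of intervals in the rational Tamari lattice of type $(a,b)$, refined by two partitions. It follows that this number is, up to sign, the Euler characteristic of the Kronecker moduli space of dimension $(a,b)$ evaluated at $-1$ arrows. We also prove that every periodic canopy containing both letters, and more generally every strongly connected family of canopies, has an algebraic generating function with the counting exponent $-5/2$ of planar maps.

---

Intervals in lattices of the Tamari family tend to be counted by the same kind of formulas as planar maps. Chapoton [9] discovered this for the usual Tamari lattice, and Bousquet-Mélou, Fusy and Préville-Ratelle [6] for the $m$-Tamari lattices. Préville-Ratelle and Viennot [19] then attached a lattice $\mathrm{Tam}(v)$ to each grid path $v$, which in particular defines a Tamari lattice for each rational slope. The main theorem of Chapter 5 of Fang's thesis [12], obtained with Préville-Ratelle [13], counts the intervals of all these lattices together.

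In this article we separate the canopies. Our starting point is the recursive decomposition of [12], in which we no longer let the two letters of the canopy commute. The resulting equation can be written as a factorization, and the duality of Tamari lattices gives a second factorization of the same series. For a rational slope, comparing the two solves the problem.

Section 1 reviews earlier work and states our results. Section 2 establishes the factorization, Section 3 solves the rational case, and Section 4 deals with asymptotics. Section 5 discusses what remains open.

## 1. Generalized Tamari lattices and their intervals

The *Tamari lattice* is the set of binary trees with $n$ nodes, ordered by right rotations. The *canopy* of such a tree is the word $v\in\{E,N\}^{n-1}$ whose $i$-th letter is $E$ exactly when the $i$-th node in infix order has a right child. We also read $v$ as a path with east and north steps.

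The lattice $\mathrm{Tam}(v)$ was defined in [19] on the paths weakly above $v$. It is shown there to be isomorphic to the restriction of the Tamari order to trees with canopy $v$ (see also [12, Theorem 5.1]), and we use this description. We write $\mathrm{Int}(v)$ for its number of intervals $[P,Q]$. We have $\mathrm{Int}(Nv)=\mathrm{Int}(vE)=\mathrm{Int}(v)$.

**Theorem 1.1** ([12, Theorem 5.5], [13]). *For $n\ge1$,*
$$\sum_{|v|=n-1}\mathrm{Int}(v)=\frac{2\,(3n)!}{(n+1)!\,(2n+1)!}.$$

For $a,b\geq 1$, let $v_{a,b}$ be the lowest path from $(0,0)$ to $(a,b)$ that stays weakly above the segment joining these points. Then $\mathrm{Tam}(v_{a,b})$ is the *rational Tamari lattice*, and we put $\mathrm{Int}(a,b)=\mathrm{Int}(v_{a,b})$.

**Theorem 1.2** ([9] for $m=1$, [6] in general). *For $m,n\ge1$,*
$$\mathrm{Int}(mn+1,n)=\mathrm{Int}(mn,n)=\frac{m+1}{n(mn+1)}\binom{(m+1)^2n+m}{n-1}.$$

A labeled version was obtained in [5]. Bergeron [3, Section 4.6] records a similar formula for $(mn-1,n)$. For other slopes we know only of numerical tables, such as those in [3]. Chapoton observed that the numbers of Theorem 1.2 are also Euler characteristics of Kronecker moduli of central slope [1]. Burcroff, Lee and Mou [8] recently related them bijectively to their tight gradings.

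### Main results

The right edges of a binary tree $T$ form disjoint maximal chains. Let $\mathrm e(T)$ be the partition listing the numbers of edges of these chains, and define $\mathrm n(T)$ in the same way with left edges. If $T$ has canopy $v$, these are partitions of $|v|_E$ and $|v|_N$ respectively.

Let $\Lambda=\mathbb Q[h_1,h_2,\dots,h'_1,h'_2,\dots]$, with $h_0=h'_0=1$ and $h_\lambda=\prod_i h_{\lambda_i}$. As for symmetric functions, define $p_k,p_k'\in\Lambda$ by
$$H(q)=\sum_{k\ge0}h_kq^k=\exp\sum_{k\ge1}\frac{p_k}{k}q^k,\qquad H'(q)=\sum_{k\ge0}h'_kq^k=\exp\sum_{k\ge1}\frac{p'_k}{k}q^k.$$
The primes on $H,h,p$ denote a second alphabet, not derivatives. We set
$$W(v)=\sum_{P\le Q\text{ in }\mathrm{Tam}(v)}h_{\mathrm e(Q)}\,h'_{\mathrm n(P)}.$$

An *$(a,b)$-tree* is an unrooted, non-plane tree, properly colored in black and white, whose vertices carry positive integer sizes. The black sizes sum to $a$ and the white sizes sum to $b$. The tree is *stable* if, whenever an edge is deleted, the component of its white endpoint has black and white totals $(a',b')$ with $ab'>ba'$. We write $|o|$ for the size of a vertex $o$.

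**Theorem 1.3** (Main result, rational case). *For all coprime $a,b\ge1$,*
$$W(v_{a,b})=\sum_{\tau}\frac1{|\mathrm{Aut}\,\tau|}\prod_{o\text{ black}}p_{|o|}\,|o|^{\deg o-2}\prod_{o\text{ white}}p'_{|o|}\,|o|^{\deg o-2},\tag{1}$$
*where $\tau$ runs over the isomorphism classes of stable $(a,b)$-trees. In particular,*
$$\mathrm{Int}(a,b)=\sum_\tau\frac1{|\mathrm{Aut}\,\tau|}\prod_o|o|^{\deg o-2}.$$

For example, $W(v_{3,2})=h_2h_1h_2'+h_3h_2'+h_3(h_1')^2$. There are six stable $(3,2)$-trees, and they give $\mathrm{Int}(3,2)=\frac16+\frac12+\frac13+\frac12+1+\frac12=3$.

The formula has a generating function version. Fix coprime $r,s\ge1$, and give the monomial $A^iB^j$ the *height* $rj-si$. For a series $f$ in $A,B$, let $f_+$ be its part of height $\ge0$ and $f_-$ its part of height $<0$.

**Corollary 1.4.** *Define series without constant term in $\mathbb N[[A,B]]$ by*
$$\Phi=B+(\Phi\tilde\Psi)_+,\quad \tilde\Phi=\Phi+(\tilde\Phi\Psi)_+,\quad \Psi=A+(\tilde\Phi\Psi)_-,\quad \tilde\Psi=\Psi+(\Phi\tilde\Psi)_-.\tag{2}$$
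*When split according to height, (2) is a positive system of $2(r+s+1)$ polynomial equations. For all $a,b\ge1$ with $sa-rb=1$, we have $[A^aB^b]\Psi=a\,\mathrm{Int}(a,b)$.*

The case $s=1$ gives Theorem 1.2. The case $(r,s)=(3,2)$ gives $\mathrm{Int}(5,3)=23$ and $\mathrm{Int}(8,5)=1723$.

Let $\chi_{a,b}(m)$ be the Euler characteristic of the moduli space of stable representations of dimension $(a,b)$ of the Kronecker quiver with $m$ arrows.

**Corollary 1.5.** *For coprime $a,b\geq 1$ and $m\ge1$,*
$$m\,\chi_{a,b}(m)=\sum_{P\le Q\text{ in }\mathrm{Tam}(v_{a,b})}\ \prod_i\binom m{\mathrm e(Q)_i}\prod_j\binom m{\mathrm n(P)_j}.$$
*Viewing $\chi_{a,b}$ as a polynomial in $m$, we have $\mathrm{Int}(a,b)=(-1)^{a+b-1}\chi_{a,b}(-1)$.*

Our second main result needs no arithmetic hypothesis. Take a finite strongly connected digraph whose edges have positive weights and are labeled $E$ or $N$, with both labels present. Let $\mathsf E,\mathsf N$ be the two weighted adjacency matrices. Let $I$ be the set of states with an outgoing $E$-edge, and $J$ the set of states with an incoming $N$-edge. For $i\in I$ and $j\in J$, put
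$$k_{ij}(n)=\sum_{|v|=n-2}\mathrm{Int}(v)\,\big(\mathsf E\,v(\mathsf E,\mathsf N)\,\mathsf N\big)_{ij}.$$
Theorem 1.1 concerns the digraph with one state and two loops.

**Theorem 1.6** (Main result, general case). *Each series $\sum_nk_{ij}(n)t^n$ is algebraic. There are positive constants $\gamma$ and $C_{ij}$ such that*
$$k_{ij}(n)\sim C_{ij}\,\gamma^n n^{-5/2}$$
*as $n\to\infty$ among the lengths of walks from $i$ to $j$.*

**Corollary 1.7.** *For every word $w$ containing both letters, $\sum_n\mathrm{Int}(w^n)t^n$ is algebraic and $\mathrm{Int}(w^n)\sim C_w\gamma_w^n n^{-5/2}$ with $C_w>0$. This applies in particular to $\mathrm{Int}(nr,ns)$.*

## 2. Functional equations

We encode a binary tree $T$ with subtrees $T_1,T_2$ by the Dyck path $D(T)=D(T_1)\,u\,D(T_2)\,d$. Right chains become maximal descents, and left chains become maximal sequences of consecutive excursions at the same level. Intervals of the lattices $\mathrm{Tam}(v)$ become the *synchronized intervals* of [12]. Such an interval is *primitive* if its upper path touches the axis only at its ends.

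**Lemma 2.1** ([12, Proposition 5.7]). *Concatenation is a bijection from sequences of primitive synchronized intervals to synchronized intervals. Apart from $[ud,ud]$, the primitive ones are the $[uP'dP'',uQd]$, each obtained once. Here $[P'P'',Q]$ is a synchronized interval, $P'$ and $P''$ are Dyck paths, and $P'$ is not empty.*

For a non-empty interval $[P,Q]$ with canopy $v$, let $k$ be the length of the last descent of $Q$, and $\ell$ the number of returns of $P$ to the axis. These are the numbers of nodes on the right chain from the root of $Q$ and on the left chain from the root of $P$. Let $\omega$ be the weight of the interval with these two chains omitted, so that $h_{\mathrm e(Q)}h'_{\mathrm n(P)}=\omega\,h_{k-1}h'_{\ell-1}$.

We work with series in **non-commuting** letters $E,N$, with coefficients in $\Lambda[[\bar x,\bar z]][x,z]$, where $\bar x=1/x$ and $\bar z=1/z$. For $k\ge1$, let $S_k$ be the sum of $\omega\,x^\ell\,vN$ over the intervals with last descent $k$. Let $G_k$ be the same sum restricted to primitive intervals. We put
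$$F=1+\sum_{k\ge1}h_{k-1}S_k,$$
and denote by $F_w$ the coefficient of the word $w$ in $F$.

**Proposition 2.2.** *We have*
$$S_k=FG_k,\qquad G_1=xN,\qquad G_{k+1}=E\,[x^{>0}]\big(H'(\bar x)S_k\big).\tag{3}$$

*Proof.* The first equation separates the last primitive factor. The last descent of what precedes this factor must then receive its weight, which is included in $F$.

For the last equation, we use Lemma 2.1. If $P'$ has $j+1$ returns, with $0\le j<\ell$, then lifting it creates a left chain of weight $h'_j$ and leaves $\ell-j$ returns. The last descent of $Q$ grows by one, and the canopy gains an initial $E$. ∎

In particular, $F^{-1}=1-\sum_kh_{k-1}G_k$, and therefore $F_{Nw}=xF_w$.

Let $H_k(q)=\sum_{j\ge0}h_{k+j}q^j$, and define $H'_k$ similarly. Our central object is
$$M=1-zH'(\bar x)E-xH(\bar z)N+\sum_{[P,Q]}\omega\,H_k(\bar z)H'_\ell(\bar x)\,EvN,$$
where the sum runs over non-empty synchronized intervals. Let $*$ be the anti-automorphism that reverses words and exchanges $E\leftrightarrow N$, $x\leftrightarrow z$ and $h\leftrightarrow h'$.

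**Proposition 2.3.** *With $Z=zH'(\bar x)EF$ and $\Gamma=\sum_{k\geq 1}H_{k-1}(\bar z)G_k$, we have*
$$M=(1-Z)(1-\Gamma)=(1-\Gamma^*)(1-Z^*).\tag{4}$$

*Proof.* Since $H_{k-1}(\bar z)=h_{k-1}+\bar zH_k(\bar z)$, we have $F(1-\Gamma)=1-\bar z\sum_kH_k(\bar z)S_k$. Hence
$$(1-Z)(1-\Gamma)=1-\Gamma-zH'(\bar x)E+\sum_kH_k(\bar z)\,E\,H'(\bar x)S_k.$$
By (3),
$$\Gamma=xH(\bar z)N+\sum_kH_k(\bar z)\,E\,[x^{>0}]\big(H'(\bar x)S_k\big).$$
As $[x^{\le0}]\big(H'(\bar x)x^\ell\big)=H'_\ell(\bar x)$, the first factorization follows.

Taking mirror images of binary trees reverses the Tamari order and exchanges left and right chains. It also reverses the canopy and exchanges its letters. Thus $M^*=M$, which gives the second factorization. ∎

### The unweighted case

Suppose that all $h_k$ and $h_k'$ equal $1$. Put $y=x-1$ and $\Delta F=(F-F|_{y=0})/y$. Then (3) gives
$$F^{-1}=1-x(N+E\,\Delta F).\tag{5}$$
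The series we want is
$$K=\sum_v\mathrm{Int}(v)\,EvN=E\,(F|_{y=0}-1).$$
Multiplying (4) by $(1-\bar x)(1-\bar z)$, we obtain
$$L:=(1-\bar x)(1-\bar z)-(z-1)E-yN+K=\Big(\frac yx-zEF\Big)F^{-1}\,(1-\bar zF).\tag{6}$$

**Remark 2.4.** For $E=N=t$, we recover Theorem 1.1 from (6). There is a series $y(t)$ with $y=txF^2$. For this $y$ and for $z=F$, both outer factors in (6) vanish, so $L=\partial_yL=\partial_zL=0$. These equations give $z=x$, $y=t(1+y)^3$ and $dK/dt=2y$. Lagrange inversion concludes.

## 3. Resolution of the rational case

Given coprime $a,b\ge1$, we fix $r,s\ge1$ with $sa-rb=1$, and use the corresponding height. The identity $r(aj-bi)=a(rj-si)+i$ shows that, for integers $i,j$,
$$aj-bi\ge0\iff rj-si\ge0\qquad\text{when }0\le i<a.\tag{7}$$

We will make a change of variables after which the determinant of $1-Z$ involves only negative heights, apart from its constant term, and that of $1-Z^*$ only non-negative heights. A common root must then be constant. This is in the spirit of Tutte's method of invariants (see [4]).

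### 3.1 A change of variables

The equations
$$\xi=A\,e^{V_+},\qquad \eta=B\,e^{U_-},\qquad U=\log H(\xi),\qquad V=\log H'(\eta)$$
determine four series in $\Lambda[[A,B]]$, degree by degree. We also set
$$\alpha=\frac{\xi}{H'(\eta)}=A\,e^{-V_-},\qquad\beta=\frac{\eta}{H(\xi)}=B\,e^{-U_+}.$$
Let $\mathcal O_+$ be the ring of series of height $\ge0$. Let $\mathcal O_-$ be the ring of series whose non-constant monomials have height $<0$. Then
$$A/\alpha,\ B/\eta\in\mathcal O_-,\qquad A/\xi,\ B/\beta\in\mathcal O_+,\qquad \mathcal O_-\cap\mathcal O_+=\Lambda.$$

**Lemma 3.1.** *Let $\mathcal T$ be the right-hand side of (1). Then $[A^aB^b]U=a\mathcal T$ and $[A^aB^b]V=b\mathcal T$.*

*Proof.* We have
$$U=\sum_{k\ge1,\,c\ge0}p_kk^{c-1}A^k\frac{V_+^c}{c!},\qquad V=\sum_{k\ge1,\,c\ge0}p'_kk^{c-1}B^k\frac{U_-^c}{c!}.$$
So $U$ counts trees with a black root, and $V$ those with a white root, each divided by its number of automorphisms. A vertex of size $k$ with $c$ children contributes $k^{c-1}$ times $p_k$ or $p'_k$. The subtree of a non-root vertex must have height $\ge0$ if the vertex is white, and $<0$ if it is black.

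An $(a,b)$-tree has total height $-1$. Hence the white side of an edge has height $\ge0$ exactly when its black side has height $<0$, and the condition does not depend on the root. The white side has totals $(a',b')$ with $a'<a$ and $b'\geq 1$, so $ab'\ne ba'$. By (7), the condition is stability.

Finally, the exponent $c-1$ equals $\deg o-2$, except at the root, where it is one more. Summing the size of the root over all roots of a given color gives the factor $a$ or $b$. ∎

### 3.2 The canopy as a cycle

Consider the digraph on $\{0,\dots,r+s-1\}$ with an $E$-edge $i\to i+s$ for $i<r$, and an $N$-edge $i\to i-r$ for $i\ge r$. Each step adds $s$ modulo $r+s$, so this digraph is a single cycle. Let $\mathsf E,\mathsf N$ be its adjacency matrices.

**Lemma 3.2.** *There is a unique walk from $r-1$ to $0$ with $a$ letters $E$ and $b+1$ letters $N$. Its label $w$ satisfies $[x^1]F_w=W(v_{a,b})$.*

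*Proof.* Since $r-1+sa-r(b+1)=0$, the walk of length $a+b+1$ from $r-1$ ends at $0$ and has the stated content. Its label is $w=EvN$, where $v$ is read from the state $r+s-1$.

After $i$ letters $E$ and $j$ letters $N$ of $v$, the state is $r+s-1-(rj-si)$. The next letter is therefore $E$ exactly when $rj-s(i+1)\ge0$. By (7), as long as $i+1<a$, this is the rule that defines $v_{a,b}$. As $v$ ends at $(a-1,b)$, we get $vE=v_{a,b}$.

An interval with one return is primitive, so (3) gives $[x^1]F_w=\sum\omega\,h_kh'_{\ell-1}$, summed over the intervals of $\mathrm{Tam}(v)$. The isomorphism $\mathrm{Tam}(v)\to\mathrm{Tam}(vE)$ gives the last node a right child. It lengthens the right chain from the root by one and changes no other weight. The sum is thus $W(vE)$. ∎

We now substitute in (4)
$$E=tA\,\mathsf E,\qquad N=tB\,\mathsf N,\qquad\bar z=\xi,\qquad\bar x=\eta.$$
The four factors become matrices over $\Lambda[t][[A,B]]$, for the following reasons.

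- A Dyck path has no more returns than peaks. So in $F$ and $\Gamma$, the coefficient of $w$ has degree at most $|w|_N$ in $x$, and no negative power of $B$ appears.
- The only positive power of $z$ in $Z$ or $\Gamma$ comes from the product $zE$ in $Z$, and no negative power of $A$ appears.
- Only finitely many walks have a given number of letters $E$, so each coefficient is a polynomial in $t$.

The same holds for $Z^*$ and $\Gamma^*$ by symmetry.

Modulo $(A,B)$ we have $\Gamma\equiv t\mathsf N$ and $\Gamma^*\equiv t\mathsf E$, which are nilpotent. Thus $\det(1-\Gamma)$ and $\det(1-\Gamma^*)$ are units, and
$$D_-(t)=\det(1-Z)\quad\text{and}\quad D_+(t)=\det(1-Z^*)\quad\text{differ by a unit factor.}\tag{8}$$

**Proposition 3.3.** *The series $D_\pm(t)$ has coefficients in $\mathcal O_\pm$ and is congruent to $1-t^{r+s}$ modulo $(A,B)$. Moreover,*
$$[A^aB^b]D_-(1)=[A^aB^b](sU-rV)-W(v_{a,b}).$$

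*Proof.* The rows of $Z=\alpha^{-1}EF$ of index $\ge r$ vanish, so only its block on $\{0,\dots,r-1\}$ matters. Consider a walk $Ew$ from $i$ to $i'$, with $i,i'<r$, and a term $x^\ell$ of $F_w$. Up to its coefficient in $\Lambda$, it contributes
$$t^{|w|+1}\,\frac A\alpha\Big(\frac B\eta\Big)^{\ell}\cdot A^{|w|_E}B^{|w|_N-\ell}.$$
The last monomial has height $i+s-r\ell-i'$.

Write $w=N^jw'$, where $w'$ is empty or starts with $E$. In both cases, the state reached after $EN^j$ is smaller than $r$. It is therefore $\sigma(i)=(i+s)\bmod r$.

If $w'$ is empty, then $F_w=x^j$ and the last monomial is $1$. These terms form a matrix $Z_0$ supported on the cyclic permutation $\sigma$, with
$$\det(1-Z_0)=1-t^{r+s}(A/\alpha)^r(B/\eta)^s=1-t^{r+s}e^{rV_--sU_-}.$$

Otherwise, $F_w=x^jF_{w'}$ and $\ell=j+\ell'$ with $\ell'\ge1$. The height is then $\sigma(i)-r\ell'-i'\le-1$. Equality holds exactly when $\sigma(i)=r-1$, $\ell'=1$ and $i'=0$. These terms form a matrix $Z_1$, and the first two claims for $D_-$ follow.

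Now set $t=1$. The part of height $0$ of $Z_0$ is the permutation matrix $\Pi$ of $\sigma$, and every cofactor of $1-\Pi$ equals $1$. So, modulo heights $\le-2$, the determinant $D_-(1)$ equals $\det(1-Z_0)$ minus the sum of the entries of $Z_1$. We extract the coefficient of $A^aB^b$, which has height $-1$, and apply Lemma 3.2.

For $D_+$, observe that $(\mathsf N^{\mathsf T},\mathsf E^{\mathsf T})$ is the pair of matrices attached to $(s,r)$. The transpose of $Z^*$ thus has the description above, with $(r,s,A,B,\alpha,\eta)$ replaced by $(s,r,B,A,\beta,\xi)$. This exchange reverses the sign of heights, and $B/\beta$ and $A/\xi$ lie in $\mathcal O_+$. ∎

### 3.3 Proofs of Theorem 1.3 and its corollaries

*Proof of Theorem 1.3.* Since $t=1$ is a simple root of $1-t^{r+s}$, Hensel's lemma gives a unique root $t_\pm\in\Lambda[[A,B]]$ of $D_\pm$ with constant term $1$. This root lies in $\mathcal O_\pm$. By (8) we have $t_-=t_+$, so both equal $1$.

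Hence $D_-(1)=0$. Proposition 3.3 and Lemma 3.1 now give
$$W(v_{a,b})=(sa-rb)\,\mathcal T=\mathcal T.$$
The unweighted case is $p_k=p'_k=1$. ∎

*Proof of Corollary 1.4.* In the unweighted case, $e^{-U}=1-\xi$ and $e^{-V}=1-\eta$. Define $\Phi,\tilde\Phi,\Psi,\tilde\Psi$ by
$$1-\Phi=e^{-V_+},\quad1-\tilde\Phi=e^{-U_+-V_+},\quad1-\Psi=e^{-U_-},\quad1-\tilde\Psi=e^{-U_--V_-}.$$
Then
$$(1-\tilde\Phi)(1-\Psi)=1-\Phi-A,\qquad(1-\Phi)(1-\tilde\Psi)=1-\Psi-B.\tag{9}$$
Splitting (9) by the sign of the height gives (2). By induction on the degree, (2) has a unique solution, in which $\Phi,\tilde\Phi$ have heights in $[0,r]$ and $\Psi,\tilde\Psi$ have heights in $[-s,-1]$. Finally, $\Psi$ and $U$ have the same part of height $-1$, and Lemma 3.1 applies. ∎

**Example 3.4.** Take $(r,s)=(m,1)$, so that $\Psi$ and $\tilde\Psi$ have pure height $-1$. In (9), replace $(A,B)$ by $(A/\zeta,B\zeta^m)$, then set $\zeta=\tilde\Psi$ and $\zeta=\Psi$ in turn. With $q=1-\Psi/\tilde\Psi$, we find
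$$\Psi=A(1-q)^{-m-1},\qquad A^mB=q(1-q)^{m(m+2)}.$$
Lagrange inversion gives Theorem 1.2.

*Proof of Corollary 1.5.* We use the formula of Manschot, Pioline and Sen [17], combined with torus localization as in Reineke, Stoppa and Weist [20, Sections 3 and 5]. It expresses $\chi_{a,b}(m)$ as a sum over pairs of partitions $\lambda\vdash a$, $\mu\vdash b$. The term of $(\lambda,\mu)$ is the number of stable spanning trees of the bipartite multigraph with $m\lambda_i\mu_j$ edges between $i$ and $j$. This number is multiplied by $(-1)^{k-1}/k^2$ for each part $k$, and divided by the factorials of the multiplicities of the parts of $\lambda$ and of $\mu$. In our notation,
$$\chi_{a,b}(m)=\sum_{\tau\text{ stable}}\frac{m^{\#\text{edges}(\tau)}}{|\mathrm{Aut}\,\tau|}\prod_o(-1)^{|o|-1}|o|^{\deg o-2}.$$
Thus $m\chi_{a,b}(m)$ is the value of (1) at $p_k=p'_k=(-1)^{k-1}m$, that is, at $h_k=h'_k=\binom mk$. For $m=-1$, every interval has weight $(-1)^{a+b}$. ∎

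## 4. Asymptotic enumeration

We now prove Theorem 1.6. Drmota, Noy and Yu [11] established the exponent $-5/2$ for a single positive catalytic equation of first order. Positive linear systems were treated by Banderier and Drmota [2], who point out that the non-linear case is open. Our system is non-linear, and we use the factorization (6) to treat it. The function $\phi$ below plays the role of the Laplace transform of a random walk hidden in the equation, an idea that also appears in the work of Contat and Curien [10].

We substitute $E=t\mathsf E$ and $N=t\mathsf N$ in (5). Then $F=F(t,y)$ is a matrix of series with non-negative coefficients in $t$ and $y=x-1$, and $K_{ij}(t)=\sum_nk_{ij}(n)t^n$.

By [18, Theorem 1], the solution of any finite system $F_i=f_i(y)+tQ_i$, where the $f_i$ are polynomials and the $Q_i$ are polynomials in $t$, $y$, the $F_j$ and the $\Delta F_j$, is algebraic. Equation (5) can be written $F=1+tx(\mathsf N+\mathsf E\Delta F)F$, so $K$ is algebraic. It remains to locate its dominant singularities and to find their type.

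### 4.1 The critical point

For a non-empty word $w$, we have $F_{Nw}=xF_w$ and, coefficient-wise, $F_{Ew}\ge x\Delta F_w\ge F_w$. Together with mirror symmetry and strong connectivity, this gives two comparison principles.

- **(C1)** Adding a letter at either end of $v$ does not decrease $\mathrm{Int}(v)$.
- **(C2)** For $t$ bounded away from $0$, each entry of $F-1$, $\partial_yF$ or $t\partial_tF$ is at most a constant times an entry of the $J\times J$ block of the same matrix.

Let $t,y>0$ be such that $F(t,y)$ converges. The columns of $F-1$ indexed by $J$ are positive, and the others vanish. So the spectral radius $\lambda>1$ of $F$ is a simple eigenvalue. It has a positive right eigenvector $\mathbf r$, and a left eigenvector that is positive on $J$ and zero elsewhere.

The rows of $EF$ outside $I$ vanish. Cutting walks into blocks $EN^j$ shows that its $I\times I$ block is irreducible and that it has no zero column. So its spectral radius $\mu$ is a simple eigenvalue, with a positive left eigenvector $\mathbf l$.

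We normalize $\mathbf l$ and $\mathbf r$ to have sum $1$, and set
$$\phi=\frac xy\,\lambda\mu,\qquad\Omega=\{(t,y)\in\mathbb R_{>0}^2:\ F(t,y)\text{ converges and }\phi\le1\}.$$
The function $\phi$ is strictly increasing in $t$. By Kingman's theorem [16], the spectral radius of a matrix whose entries are log-convex or zero is log-convex. Thanks to the factor $x/y$, the function $\log\phi$ is therefore strongly convex in $\log y$ on compact intervals.

**Lemma 4.1.** *For small $t_0>0$, the set $\Omega\cap\{t\ge t_0\}$ is non-empty and compact.*

*Proof.* It contains $(t_0,1)$. On this set, $\mu$ is bounded below and $\lambda\mu\le y/x<1$. So $y$ is bounded away from $0$, and $\lambda$ is bounded. For $i,j\in J$ we have $F_{ij}F_{ji}\le\lambda^2$, with $F_{ji}$ bounded below. With (C2), this shows that $F$ is bounded. As $F\ge tx\mathsf N$, so are $t$ and $y$. The set is closed by Fatou's lemma and the monotonicity of spectral radii. ∎

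Given $y_0>0$, let $\mathcal A$ be the Banach algebra of series $\sum c_ny^n$ with norm $\sum|c_n|y_0^n$. For a matrix $G$ over $\mathcal A$, let $\|G\|$ be the matrix of the norms of its entries.

**Lemma 4.2.** *Let $t_0\in\mathbb C^*$ be such that $F(|t_0|,y_0)$ converges, and let $\lambda_0$ be the spectral radius of $\|F(t_0,\cdot)\|$. Suppose that*
$$\frac{1+y_0}{y_0}\,\lambda_0\,\mu(|t_0|,y_0)<1.$$
*Then $(t,\theta)\mapsto F(t,\theta y)$, with entries in $\mathcal A$, continues analytically to a neighborhood of $(t_0,1)$.*

*Proof.* The matrix $G=F(t,\theta y)$ is a fixed point of
$$G\mapsto\big(1-t(1+\theta y)(\mathsf N+\theta^{-1}\mathsf E\,\Delta G)\big)^{-1}.$$
At $(t_0,1)$, the differential of this map is $Y\mapsto t_0xF\mathsf E(\Delta Y)F$. Since $\Delta$ has norm $1/y_0$, its $n$-th iterate is bounded entry-wise by
$$\Big(\frac{1+y_0}{y_0}\Big)^n\big(|t_0|F(|t_0|,y_0)\mathsf E\big)^n\,\|Y\|\,\|F(t_0,\cdot)\|^n.$$
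Its spectral radius is thus smaller than $1$, and the implicit function theorem applies. The local solution agrees with $F(t,\theta y)$ for $|t|\le|t_0|$ and $|\theta|\le1$, because the latter is continuous there. ∎

Applying Pringsheim's theorem to $\theta\mapsto F(\theta t_0,\theta y_0)$, we see that the subset of $\Omega$ where $\phi<1$ is open in $\mathbb R^2$. Let $\rho$ be the maximum of $t$ on $\Omega$. Then $\phi=1$ on the slice $t=\rho$, which by strict convexity is a single point $(\rho,y_c)$.

For $t<\rho$, the slice is an interval $[y_-(t),y_+(t)]$ with $y_-<y_c<y_+$, and $\phi=1$ at both ends. By compactness, $y_\pm\to y_c$ as $t\to\rho$.

**Lemma 4.3.** *Let $q$ be the period of the digraph. Then $K$ is analytic at every $t_0$ with $|t_0|=\rho$ and $t_0^q\ne\rho^q$.*

*Proof.* For $j\in J$, the series $F_{jj}(t,0)$ has a positive coefficient at every large multiple of $q$. Hence $|F_{jj}(t_0,0)|<F_{jj}(\rho,0)$. With $y_0=y_c$, we get $\|F(t_0,\cdot)\|\le F(\rho,y_c)$, with a strict inequality in the $J\times J$ block. So $\lambda_0<\lambda(\rho,y_c)$, and Lemma 4.2 applies. ∎

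### 4.2 Singular behavior

In this subsection, $t$ is close to $\rho$, and $c,C$ denote positive constants independent of $t$. By monotone convergence, $F(t,y_-)\to F(\rho,y_c)$ as $t\to\rho$. The eigenvectors at $(t,y_-)$ therefore converge to those at the critical point.

**Lemma 4.4.** *The derivative $K'(\rho)$ is finite, and $-\partial_t\phi\,\partial_y\phi\ge c$ at the points $(t,y_-(t))$.*

*Proof.* Put $X=E\,t\partial_tF$ and $S=EF(F-1)$. Differentiating (5) gives
$$X=S+xEF(\Delta X)F.\tag{10}$$
Write $\langle G\rangle=\mathbf lG\mathbf r$, and $X_0=X|_{y=0}=tK'-K$. Then (10) implies
$$(1-\phi)\langle X\rangle=\langle S\rangle-\phi\langle X_0\rangle.\tag{11}$$
At $y=y_-$, we get $\langle X_0\rangle=\langle S\rangle$, which stays bounded. So $K'(\rho)$ is finite.

All estimates below are at $y=y_-$. There $\partial_y\phi\le0$ and $\partial_y\mu\geq 0$, so $\partial_y\lambda$ is bounded. The formula for the derivative of a simple eigenvalue then bounds the $J\times J$ block of $\partial_yF$, and (C2) bounds the whole matrix. It follows that $|\partial_y\log(\mathbf l_i\mathbf r_j)|\le C$ for all $i,j$. The same formula and (C2) give
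$$\partial_t\phi\ge\partial_t\lambda/\lambda\ge c\langle X\rangle.\tag{12}$$

Let $S^{(n)}=[y^n]S$. It is non-zero for every $n$, since $F_w$ has degree $|w|_N$ in $y$ when $w$ ends with $N$. Let $X^{(n)}$ be the solution of (10) with $S$ replaced by $y^nS^{(n)}$. Coefficient-wise, $0\le X^{(n)}\le X$. As in (11),
$$(1-\phi)\langle X^{(n)}\rangle=y^n\langle S^{(n)}\rangle-\phi\langle X^{(n)}_0\rangle.$$
At $y_-$, the two terms on the right cancel. Differentiating in $y$ there, and using $\partial_y\phi\le0$, we obtain
$$-\partial_y\phi\,\langle X\rangle\ \ge\ -\partial_y\phi\,\langle X^{(n)}\rangle\ \ge\ \Big(\frac n{y_-}-2C\Big)\,y_-^n\,\langle S^{(n)}\rangle.$$
For a fixed $n>2Cy_c$, the right-hand side is bounded below by a positive constant. We conclude with (12). ∎

**Proposition 4.5.** *With $\mathbf l,\mathbf r$ taken at the critical point,*
$$\mathbf l\,\big(K'(\rho)-K'(t)\big)\,\mathbf r\sim C\sqrt{\rho-t}\qquad(t\to\rho^-).$$

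*Proof.* **A discriminant.** We view $\det L$ in (6) as an analytic function of $t,y,z$ and the entries of $K$. By the factorization, when $K=K(t)$ and $F(t,y)$ converges, it vanishes at $z=\lambda$ and at $z=\tilde\lambda:=y/(x\mu)=\lambda/\phi$. Each of these is a simple zero of the determinant of one factor. At the critical point they merge into a zero $\lambda_c$ of order exactly two.

By the Weierstrass preparation theorem, near that point,
$$\det L=\text{unit}\cdot\big((z-\Sigma)^2-\mathcal D\big),$$
with $\Sigma$ and $\mathcal D$ real analytic in $(t,y,K)$. Put $\delta(t,y)=\mathcal D(t,y,K(t))$. By Lemma 4.4, $\delta$ and its derivatives in $y$ are of class $C^1$ up to $t=\rho$.

Whenever $\lambda$ and $\tilde\lambda$ are close to $\lambda_c$, we have
$$4\delta=(\lambda-\tilde\lambda)^2=\tilde\lambda^2(1-\phi)^2.\tag{13}$$
This holds near the critical point for $t\le\rho$ and $y\le y_c$. It also holds at $(t,y_+)$, because
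$$\lambda(t,y_c)\le\lambda(t,y_+)=\tilde\lambda(t,y_+)\le\frac{y_+}{(1+y_+)\,\mu(t,y_c)}.$$
Consequently,
$$\delta=\partial_y\delta=\partial_t\delta=0\ \text{ at }(t,y_-),\qquad\delta(t,y_+)=0.\tag{14}$$
At $(t,y_-)$, equation (13) also gives $\partial_t\partial_y\delta=\frac12\lambda^2\,\partial_t\phi\,\partial_y\phi$. By Lemma 4.4,
$$\kappa:=-\partial_t\partial_y\delta(\rho,y_c)>0.$$

**The order of vanishing.** Let $\nu$ be the order of $\delta(\rho,\cdot)$ at $y_c$. Letting $t\to\rho$ in (14) gives $\nu\ge2$.

The function $\log\phi(\rho,\cdot)$ is non-negative for $y\le y_c$ and vanishes at $y_c$. Strong convexity, applied at the midpoint of $\log y$ and $\log y_c$, gives $\log\phi(\rho,y)\ge c(y_c-y)^2$ for $y$ slightly below $y_c$. By (13), we have $\nu\le4$, and $\delta(\rho,y)\sim C_0(y_c-y)^\nu$ with $C_0>0$.

Suppose that $\nu$ is even. Then $\partial_y\delta(\rho,y)\ge0$ for $y\ge y_c$ close to $y_c$. As $\kappa>0$, we get $\partial_y\delta(t,y)>0$ for such $y$ and for $t<\rho$. Hence $\delta(t,y_+)>\delta(t,y_c)\ge0$, contradicting (14). So $\nu=3$.

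**Conclusion.** Put $\varepsilon=\rho-t$. The equation $\partial_y\delta(t,y_-)=0$ gives $3C_0(y_c-y_-)^2\sim\kappa\varepsilon$. The equation $\partial_t\delta(t,y_-)=0$ then gives $\partial_t\delta(t,y_c)\sim-C\sqrt\varepsilon$, and $\partial_t\delta(\rho,y_c)=0$. Since $K(\rho)-K(t)=O(\varepsilon)$, the chain rule yields
$$d_K\mathcal D\,\big(K'(\rho)-K'(t)\big)\sim C\sqrt\varepsilon,$$
where the differential $d_K\mathcal D$ is taken at the critical point. In particular, it is not zero.

At that point, $d_K\mathcal D$ is proportional to $d_K\det L$, which is the linear form $G\mapsto\operatorname{tr}(\operatorname{adj}(L)\,G)$. By (6), $\mathbf lL=0$ and $L\mathbf r=0$, so $\operatorname{adj}(L)$ is a multiple of $\mathbf r\,\mathbf l$. Thus $d_K\mathcal D$ is a non-zero multiple of $G\mapsto\mathbf lG\mathbf r$. The multiple is positive because $K'$ is non-decreasing. ∎

*Proof of Theorem 1.6.* The vectors $\mathbf l,\mathbf r$ are positive, so Proposition 4.5 gives
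$$0\le K'_{ij}(\rho)-K'_{ij}(t)=O(\sqrt{\rho-t})$$
for all $i,j$. The Puiseux expansion of the algebraic series $K_{ij}$ is therefore
$$K_{ij}(\rho)-K'_{ij}(\rho)(\rho-t)+c_{ij}(\rho-t)^{3/2}+o\big((\rho-t)^{3/2}\big),$$
with all $c_{ij}\ge0$ and at least one of them positive.

Up to a power of $t$, the series $K_{ij}$ is a series in $t^q$. By Lemma 4.3, its only possible singularity of modulus at most $\rho^q$ in this variable is $\rho^q$. The transfer theorem [14, Chapters VI and VII] gives
$$k_{ij}(n)=(C_{ij}+o(1))\,\rho^{-n}n^{-5/2}$$
on the relevant residue class, with some $C_{ij}>0$.

For any other pair $(i',j')\in I\times J$, we can extend walks from $i$ to $j$ by a fixed prefix and a fixed suffix. By (C1), $k_{i'j'}(n+n_0)\ge c\,k_{ij}(n)$ for some $n_0$. So all the constants are positive. ∎

*Proof of Corollary 1.7.* Take the cycle labeled by $w$. A walk labeled $w^n$ from its starting state extends to a walk labeled $EN^{e}w^nE^{f}N$. The exponents $e,f$ and the two endpoints do not depend on $n$, and $\mathrm{Int}(N^ew^nE^f)=\mathrm{Int}(w^n)$. So Theorem 1.6 applies. For the last claim, $v_{nr,ns}=v_{r,s}^n$. ∎

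## 5. Discussion

Our exact formula requires $a$ and $b$ to be coprime. The part of height $-1$ of the determinant in Proposition 3.3 involves a single entry of $Z_1$, while lower heights mix several entries. We do not have a comparable formula for $\mathrm{Int}(nr,ns)$ in general, nor for an arbitrary canopy. The growth rate of $\mathrm{Int}(nr,ns)$ is nevertheless determined by the system (2). Indeed, Theorem 1.6, applied to the cycle of Section 3.2, shows that it equals the growth rate of $\mathrm{Int}(a+nr,b+ns)$ when $sa-rb=1$.

The passage from $(\alpha,\eta)$ to $(\xi,\beta)$ is a product of two elementary transformations of the tropical vertex group [15], which explains the appearance of quiver moduli. Burcroff, Lee and Mou [7] gave a positive formula for the wall functions of rank 2 scattering diagrams in terms of tight gradings. Corollary 1.5 suggests looking for a bijection between tight gradings and rational Tamari intervals that preserves both partitions. It would differ from the bijection of [8], where the slope of the wall is fixed and the lattice varies with the number of arrows.

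Finally, Theorem 1.1 was first proved by a bijection with non-separable planar maps. Setting $h_k=h'_k=1/k!$ in (1), we find that the sum over intervals of the product of multinomial coefficients $\binom{a}{\mathrm e(Q)}\binom{b}{\mathrm n(P)}$ is the number of stable spanning trees of the complete bipartite graph $K_{a,b}$. This identity seems a natural first case for a bijective proof of Theorem 1.3.
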